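\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\Lambda}
\newcommand{\rep}{\widehat{\Lambda}}
\newcommand{\Db}{\mathbf{D}^b(\Lambda)}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\stmod}{\underline{\operatorname{mod}}\,}
\renewcommand{\top}{\operatorname{top}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\xto}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Irreducible maps and Happel's embedding}
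\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\la$ be a finite dimensional algebra over a field $k$, with repetitive
algebra $\rep$. Happel constructed a fully faithful triangle functor
$\mu\colon\Db\to\stmod\rep$ \cite{H1,H2}. When the global dimension is
infinite, $\mu$ is not dense, so a map in $\Db$ acquires new factorizations
in $\stmod\rep$. Happel, Keller and Reiten showed that $\mu$ nevertheless
takes irreducible maps between indecomposable objects to irreducible maps
\cite[Theorem 4.3]{HKR}. From this they derived, for selfinjective $\la$,
the list of irreducible maps which do not come from almost split triangles
\cite[Theorem 5.7]{HKR}.

The aim of this note is a simpler proof of the preservation theorem. The
proof in \cite{HKR} starts from the almost split triangle of $\stmod\rep$
ending in the target of the map. It locates the middle term by means of the
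formula for the translate, modifies that term, and recognises the result as
an object of $\Db$ by a criterion from \cite{GK}. None of these ingredients
is needed here. We cut off an arbitrary $\rep$-module at both ends, in such
a way that what remains lies in $\Db$ and what is removed has no maps to or
from the two given objects. Every factorization in $\stmod\rep$ can then be
moved into $\Db$. Apart from the existence of $\mu$, the argument uses only
that an indecomposable projective $\rep$-module occupies two consecutive
degrees. It applies to decomposable objects as well, and it shows at once
that almost split triangles are preserved.

We also give a direct proof of the classification for selfinjective
algebras. In \cite{HKR} this depends on the preservation theorem and on a
triangle functor $\stmod\rep\to\Db$, obtained from a weak universal property.
Our proof takes place inside $\Db$. We do not discuss the universal property
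itself, nor the shape of the components of perfect complexes, for which see
\cite{HKR} and \cite{W}.

The results just described are due to Happel, Keller and Reiten, and their
paper is the closest earlier work. Cutting $\rep$-modules by degree already
occurs in \cite[Section 4]{HKR}, and its iteration in Lemma \ref{cut} is
analogous to the weight decompositions of \cite{Bo}. Irreducible maps in
$\Db$ were studied through complexes of bounded size in \cite{BS}. Later
work on their form, in $\Db$ and in $\stmod\rep$, includes \cite{AFG,CGV}.
Further debts are recorded where they occur.

Section 1 collects the standard facts that we use. The preservation theorem
is proved in section 2. Section 3, which is independent of section 2, treats
Gorenstein and selfinjective algebras.

\section{Preliminaries}

Modules are finitely generated left modules, $D=\Hom_k(-,k)$, and maps are
composed from right to left. A map $f$ is \emph{irreducible} if it is neither
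split mono nor split epi, and if $f=hg$ implies that $g$ is split mono or $h$
is split epi. A triangle $X\to W\to Y\xto{w}X[1]$ is \emph{almost split} if
$X$ and $Y$ are indecomposable, $w\neq0$, and $wy=0$ for every
$y\colon Z\to Y$ which is not split epi.

For the following facts on $\rep$ see \cite[Chapter II]{H1} and \cite{H2}.
A $\rep$-module $Z$ consists of $\la$-modules $Z_i$, $i\in\mathbb Z$, almost
all zero, and maps $D\la\otimes_\la Z_i\to Z_{i+1}$ whose consecutive
composites vanish. Morphisms and exactness are defined degreewise. Thus the
components of degree at least $n$ form a submodule $Z_{\ge n}$. Projective
and injective $\rep$-modules coincide. An indecomposable one is concentrated
in two degrees $i$ and $i+1$, with its top in degree $i$ and its socle in
degree $i+1$. The stable category $\cT=\stmod\rep$ is triangulated, its shift
$[1]$ is the cosyzygy functor, and short exact sequences give triangles.

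Happel's theorem provides a fully faithful triangle functor
$\mu\colon\Db\to\cT$ which sends a $\la$-module to the same module placed in
degree $0$. We identify $\Db$ with the essential image $\cD$ of $\mu$. It is
closed under shifts and extensions in $\cT$, and each of its objects is an
iterated extension of shifts of $\la$-modules.

For classes $\mathcal X$ and $\mathcal Y$ of objects of $\cT$, let
$\mathcal X*\mathcal Y$ be the class of all $Z$ admitting a triangle
$X\to Z\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. By the
octahedral axiom, $*$ is associative \cite[1.3.10]{BBD}. We call two objects
\emph{orthogonal} if there is no nonzero map between them in either
direction.

The remaining facts are needed only in section 3. Indecomposable objects of
$\Db$ have local endomorphism rings. Every object is represented by a right
bounded complex of projectives which is \emph{minimal}, that is, whose
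differentials have their images in the radicals. An object is \emph{perfect}
if this complex is bounded. Direct summands of perfect objects are perfect.
For a complex $Y$ we write $Y_{\ge n}$ and $Y_{\le n}$ for the brutal
truncations.

Let $\nu=D\la\otimes^{\mathbf L}_\la-$. For $P$ perfect there is an
isomorphism $\Hom(M,\nu P)\cong D\Hom(P,M)$, natural in $M$ and $P$
\cite[I.4.6]{H1}. In other words, there are linear forms $\tr_P$ on
$\Hom(P,\nu P)$ such that $(b,a)\mapsto\tr_P(ba)$ is a nondegenerate pairing
of $\Hom(M,\nu P)$ with $\Hom(P,M)$, and
\begin{equation}\label{trace}
\tr_{P'}(\nu(j)x)=\tr_P(xj)
\qquad\text{for } j\colon P\to P',\quad x\colon P'\to\nu P.
\end{equation}
If $\la$ is Gorenstein, that is, of finite injective dimension on both sides,
then $\nu$ is an autoequivalence of $\Db$ \cite{H3}. If $\la$ is
selfinjective, $\nu$ is induced by an exact autoequivalence of $\mod\la$.

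\section{Preservation of irreducible maps}

Let $\cA$, $\cM$ and $\cB$ be the classes of objects of $\cT$ isomorphic to
modules concentrated in positive degrees, in degree zero, and in negative
degrees, respectively. Note that $\cM\subseteq\cD$.

\begin{lemma}\label{cut}
For every $n\ge0$ we have:
\begin{enumerate}
\item[(a)] $\cM$ is orthogonal to $\cA[-n]$ and to $\cB[n]$;
\item[(b)] $\cT=\cA[-n]*\cD*\cB[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a module is concentrated in degrees $\ge1$, then so is its projective
cover, while its injective envelope is concentrated in degrees $\ge0$.
Moreover a module $Z$ in degrees $\ge0$ has the submodule $Z_{\ge1}$ with
quotient $Z_0$. Together with the dual observations this gives
\[
\cA[-1]\subseteq\cA,\qquad \cA[1]\subseteq\cA*\cM,\qquad
\cB[1]\subseteq\cB,\qquad \cB[-1]\subseteq\cM*\cB .
\]
The first and third inclusions imply (a), since there are no nonzero maps
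between modules concentrated in disjoint sets of degrees. For $n=0$,
statement (b) comes from the filtration
$Z_{\ge1}\subseteq Z_{\ge0}\subseteq Z$. The second and fourth inclusions
give $\cA[-n]\subseteq\cA[-n-1]*\cD$ and $\cB[n]\subseteq\cD*\cB[n+1]$. As
$\cD*\cD\subseteq\cD$, (b) follows by induction.
\end{proof}

\begin{lemma}\label{replace}
Let $X,Y\in\cD$ and $Z\in\cT$. There are an object $E\in\cD$ and, for
$V\in\{X,Y\}$, linear bijections
\[
\Hom(V,Z)\to\Hom(V,E),\ \ x\mapsto\bar x,
\qquad
\Hom(Z,V)\to\Hom(E,V),\ \ y\mapsto\bar y,
\]
such that $\bar y\bar x=yx$ for all $x\colon V\to Z$ and $y\colon Z\to V'$
with $V,V'\in\{X,Y\}$.
\end{lemma}

\begin{proof}
Choose $m\ge0$ such that $X$ and $Y$ are iterated extensions of objects from
the classes $\cM[j]$ with $|j|\le m$. By Lemma \ref{cut}(a), both are
orthogonal to $\cA[-n]$ and $\cB[n]$ for all $n\ge m$. By Lemma \ref{cut}(b)
there are triangles
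\[
B[-1]\to Z'\xto{s}Z\to B,
\qquad
A\to Z'\xto{t}E\to A[1]
\]
with $A\in\cA[-m-1]$, $E\in\cD$ and $B\in\cB[m+1]$. The four outer terms are
orthogonal to $X$ and $Y$. Hence $\Hom(V,-)$ and $\Hom(-,V)$ turn $s$ and $t$
into bijections. Given $x$, write $x=sx'$ and put $\bar x=tx'$. Given $y$,
define $\bar y$ by $\bar yt=ys$. Then $\bar y\bar x=\bar ytx'=ysx'=yx$.
\end{proof}

\begin{theorem}\label{main}
Let $\la$ be a finite dimensional algebra. A map $f\colon X\to Y$ is
irreducible in $\Db$ if and only if $\mu(f)$ is irreducible in $\stmod\rep$.
\end{theorem}

\begin{proof}
Since $\cD$ is a full subcategory, being split mono or split epi means the
same in $\cD$ as in $\cT$. In particular the ``if'' part is clear. Let $f$ be
irreducible in $\cD$, and let $f=hg$ be a factorization through $Z\in\cT$.
By Lemma \ref{replace}, $f=\bar h\bar g$ is a factorization through
$E\in\cD$, so $\bar g$ has a retraction or $\bar h$ has a section. A
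retraction of $\bar g$ has the form $\bar y$, and then $yg=\bar y\bar g=1_X$.
A section of $\bar h$ has the form $\bar x$, and then $hx=\bar h\bar x=1_Y$.
\end{proof}

The same lemma yields \cite[Proposition 5.2]{HKR}.

\begin{corollary}
The functor $\mu$ preserves almost split triangles.
\end{corollary}

\begin{proof}
Let $w\colon Y\to X[1]$ be the connecting map of an almost split triangle in
$\cD$, and let $y\colon Z\to Y$ be a map in $\cT$ which is not split epi.
Apply Lemma \ref{replace} to $X[1]$, $Y$ and $Z$. As above, $\bar y$ is not
split epi, so $w\bar y=0$. By construction $\overline{wy}=w\bar y$, and
therefore $wy=0$.
\end{proof}

\section{Gorenstein and selfinjective algebras}

An indecomposable perfect complex is the end term of an almost split triangle
\cite{H2}, and this triangle accounts for the irreducible maps ending in it.
We now consider the other indecomposable objects of $\Db$, starting from an
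immediate consequence of the definition.

\begin{lemma}\label{fibre}
Let $f\colon X\to Y$ be irreducible in $\Db$.
\begin{enumerate}
\item[(a)] If $F\xto{e}Y\xto{h}M\to F[1]$ is a triangle with $h\ne0$ and
$hf=0$, then $f=eg$ for some split mono $g\colon X\to F$.
\item[(b)] If $u\colon M\to X$ satisfies $u\ne0$ and $fu=0$, then $Y$ is a
direct summand of the cone of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $f$ factors through $e$ because $hf=0$, and $e$ is not split epi
because $h\neq0$. Part (b) is dual.
\end{proof}

The next statement is \cite[Proposition 5.5]{HKR}. Our proof applies the
usual construction of almost split triangles by duality \cite{H1,RV} to a
perfect truncation of $Y$.

\begin{proposition}\label{gor}
Let $\la$ be Gorenstein, and let $Y\in\Db$ be indecomposable and not perfect.
If $f\colon X\to Y$ is irreducible, then $X\cong\nu Y[-1]$.
\end{proposition}

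\begin{proof}
The radical $J$ of the local ring $\End(Y)$ contains every endomorphism which
factors through $f$ or through a perfect complex.

Represent $Y$ by a right bounded complex of projectives, and let
$p\colon P=Y_{\ge-n}\to Y$ be the inclusion. The cones of $p$ and $\nu(p)$
have cohomology only in degrees $<-n$. So for any fixed $M\in\Db$ the maps
\[
\Hom(Y,M)\to\Hom(P,M),\qquad \Hom(\nu Y,M)\to\Hom(\nu P,M)
\]
are bijective once $n$ is large. Fix $n$ so that this holds for
$M=X,\ X[1],\ Y$ and $\nu Y$. Then $p\notin Jp$, so some nonzero linear form
on $\Hom(P,Y)$ vanishes on $Jp$. Thus there is a nonzero map
$\gamma\colon Y\to\nu P$ with
\[
\tr_P(\gamma up)=0\qquad\text{for all }u\in J.
\]

We claim that $\gamma f=0$ and $\nu(p)\gamma=0$. Every map $P\to X$ has the
form $tp$, and $\tr_P(\gamma ftp)=0$ since $ft\in J$. Hence $\gamma f=0$.
Next factor $p$ as $P\xto{j}P'\xto{p'}Y$, where $P'$ is a truncation so long
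that every $a\colon P'\to P$ has the form $tp'$. By \eqref{trace},
\[
\tr_{P'}(\nu(j)\gamma pa)=\tr_P(\gamma paj)=\tr_P(\gamma ptp)=0,
\]
since $pt\in J$. Hence $\nu(j)\gamma p=0$, and so $\nu(p)\gamma p=0$. By the
choice of $n$ we get $\nu(p)\gamma=0$.

Form a triangle $\nu P[-1]\xto{i}F\xto{e}Y\xto{\gamma}\nu P$. By Lemma
\ref{fibre}(a) there are maps $g\colon X\to F$ and $r\colon F\to X$ with
$f=eg$ and $rg=1$. Put $q=\nu(p)[-1]$. Since $\nu(p)\gamma=0$, we have $q=si$
for some $s\colon F\to\nu Y[-1]$. By the choice of $n$, we have $ri=r'q$ for
some $r'\colon\nu Y[-1]\to X$. Then $(r-r's)i=0$, so $r-r's=te$ for some
$t\colon Y\to X$. Composing with $g$ gives
\[
r'sg=1-tf .
\]
This map is invertible, because $1-ft$ is. So $X$ is a direct summand of the
indecomposable object $\nu Y[-1]$. Finally $X\ne0$, as $f$ is not split mono.
\end{proof}

In the proof of the classification, the reduction to modules and the choice
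of a map $Y\to I(S)$ are taken from \cite{HKR}. Here $I(S)$ denotes the
injective envelope of $S$, and $\Omega$ the syzygy in $\mod\la$.

\begin{theorem}\label{selfinj}
Let $\la$ be selfinjective, and let $X,Y\in\Db$ with $Y$ indecomposable and
not perfect. There is an irreducible map $X\to Y$ if and only if
\[
X\cong(\top P)[j-1]\qquad\text{and}\qquad Y\cong(\soc P)[j]
\]
for some $j\in\mathbb Z$ and some indecomposable projective module $P$ of
length two.
\end{theorem}

\begin{proof}
Let $f\colon X\to Y$ be irreducible. After a shift, the highest nonzero
cohomology of $Y$ is in degree $0$. By Proposition \ref{gor},
$H^i(X)\cong\nu H^{i-1}(Y)$ for all $i$. Represent $X$ by a minimal complex,
whose highest term is then $X^1$. The inclusion $u\colon X^1[-1]\to X$ is
nonzero on cohomology, and $fu=0$ since $H^1(Y)=0$. By Lemma \ref{fibre}(b),
$Y$ is a direct summand of $X_{\le0}$. So for $i<0$ the module $H^i(Y)$ is a
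summand of $H^i(X)\cong\nu H^{i-1}(Y)$. As the cohomology of $Y$ is bounded,
it vanishes in all negative degrees. Thus $Y$ is a module, $X\cong N[-1]$ for
the module $N=\nu Y$, and $Y$ is a summand of $X_{\le0}\cong\Omega N$.

Let $S$ be a simple quotient of $Y$, and let $h$ be the composite
$Y\to S\to I(S)$. Then $hf\in\Ext^1_\la(N,I(S))=0$. By Lemma \ref{fibre}(a),
$N[-1]$ is a summand of the complex $Y\xto{h}I(S)$ placed in degrees $0$ and
$1$. Hence $N$ is a summand of $I(S)/S$, and $\Omega N$ is a summand of
$\Omega(I(S)/S)$, which is $S$ or $0$. It follows that
$Y\cong\Omega N\cong S$. So $N\cong\nu S$ is simple as well, and its
projective cover has length two and socle $Y$.

Conversely, let $P$ be indecomposable projective of length two, with top $N$
and socle $S=\rad P$. Let $X$ be the minimal complex representing $N[-1]$.
Then $X^1=P$, and the differential $d\colon X^0\to P$ induces a surjection
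$\varepsilon\colon X^0\to S$ which makes $X_{\le0}$ a projective resolution
of $S$. We show that the chain map $f\colon X\to S$ given by $\varepsilon$ is
irreducible. It is neither split mono nor split epi, as the cohomologies of
$X$ and $S$ lie in different degrees.

Suppose that $f=hg$ in $\Db$. We may assume that $g\colon X\to Z$ and
$h\colon Z\to S$ are chain maps, with $Z$ minimal. Every map $P\to S$ kills
the image of $d$, so homotopic maps $X\to S$ are equal, and
$h^0g^0=\varepsilon$. If $g^1\colon P\to Z^1$ is injective, it has a
retraction, since $P$ is an injective module. The resulting map
$Z^1\to P\to N$ kills $\rad Z^1$ and so defines a chain map $Z\to N[-1]$. Its
composite with $g$ is the quasi-isomorphism $X\to N[-1]$, so $g$ is split
mono. If $g^1$ is not injective, it kills $S$, and $d_Zg^0=g^1d=0$. Then
$(g^i)_{i\le0}$ is a chain map $X_{\le0}\to Z$. Its composite with $h$ is the
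quasi-isomorphism $X_{\le0}\to S$, so $h$ is split epi.
\end{proof}

It remains to name the algebras which occur. For $n\ge1$, let $\la_n$ be the
path algebra of an oriented cycle with $n$ vertices, modulo all paths of
length two. Number its simple modules $S(i)$, $i\in\mathbb Z/n$, so that the
projective cover of $S(i)$ has socle $S(i-1)$.

\begin{corollary}\label{cycle}
Let $\la$ be connected, selfinjective and not semisimple. There is an
irreducible map in $\Db$ ending in an indecomposable object which is not
perfect if and only if $\rad^2\la=0$. If in addition $\la/\rad\la$ is a
product of copies of $k$, this happens if and only if $\la\cong\la_n$ for
some $n$, and the pairs $(X,Y)$ joined by such a map are exactly the pairs
$(S(i)[j-1],\,S(i-1)[j])$.
\end{corollary}

\begin{proof}
If $\rad^2\la=0$, an indecomposable projective module which is not simple has
length two. Its socle is not projective, hence not perfect, and Theorem
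\ref{selfinj} gives the required map.

Conversely, given such a map, the theorem provides an indecomposable
projective $P$ of length two. If $S=\soc P$, then $P=I(S)$ has top $\nu S$.
Applying powers of $\nu$, we see that each simple module in the $\nu$-orbit
of $S$ has a projective cover and an injective envelope of length two, with
composition factors in that orbit. So there are no nonsplit extensions, in
either direction, between simple modules inside and outside the orbit. Since
$\la$ is connected, the orbit contains all simple modules. Thus
$\rad^2\la=0$. If $\la/\rad\la$ is a product of copies of $k$, it also
follows that the quiver of $\la$ is an oriented cycle, so $\la\cong\la_n$.
The last assertion is Theorem \ref{selfinj} for $\la_n$.
\end{proof}

This is \cite[Theorem 5.7]{HKR}. The conditions that $\la$ be connected and
that its simple modules have endomorphism ring $k$ are tacit there. They are
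needed for the conclusion $\la\cong\la_n$, whereas Theorem \ref{selfinj}
holds without them.

\end{document}
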